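\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\ii}{\mathbf i}
\newcommand{\ee}{\mathbf e}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\gs}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
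\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}

\title{Newton interpolation of nearly holomorphic modular forms\\
and triple products of Coleman families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge5$ be a prime, and take three Coleman families of cusp eigenforms, of
arbitrary tame conductors and characters, whose slopes add up to $\sigma$.
A theorem of Panchishkin attaches to them a $p$-adic analytic function of four
variables. It interpolates the critical values of Garrett's triple product at
balanced weights, and has growth $o(\log^{[2\sigma]+1})$ in the cyclotomic variable.

We give a short proof, with an explicit interpolation formula. The Fourier
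coefficients of our Eisenstein series are products of powers of operators
congruent to scalars, so all the congruences follow from the binomial theorem.
The function is then written down as a Newton series in the weights. Its
convergence follows from an estimate for rational functions on the modular curve.
The only $p$-adic spectral theory used is Coleman's, in one variable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{What makes positive slope difficult?}

A critical value of a triple product is the Petersson product of three cusp forms
with the restriction of a Siegel--Eisenstein series. The Fourier coefficients of
this series vary $p$-adic analytically. In slope zero this suffices, because
Hida's projector is continuous for the norm of $q$-expansions. In positive slope
one needs some form of overconvergence for the Eisenstein family, whose members
are nearly holomorphic of unbounded degree. We show that what is needed follows
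from Kummer congruences between the classical members.

\subsubsection*{The data: three primitive forms and their families}

Fix a prime $p\ge5$ and an isomorphism $\CC\simeq\CC_p$ extending a given
embedding of $\overline\Q$. For $j=1,2,3$ let $f_j$ be a primitive cusp form of
weight $k_j^\circ\ge2$, conductor $N_j$ and character $\psi_j$. Put
$N=\operatorname{lcm}(N_1,N_2,N_3)$ and $\psi=\psi_1\psi_2\psi_3$, and assume
$p\nmid N$. The Satake parameters of $f_j$ at $p$ are assumed to satisfy
\[
\alpha_j\ne\beta_j,\qquad \sigma_j:=\ord_p\alpha_j\le\ord_p\beta_j .
\]
The first condition is implicit in \cite{Pa}: by \eqref{norm} below, it says that
the denominator in the Main Theorem is non-zero. The second gives
$\sigma_j<k_j^\circ-1$.

The weight space is $X=\operatorname{Hom}_{\rm cont}(Y,\CC_p^\times)$, where
$Y=(\Z/N)^\times\times\Z_p^\times$. We write $y$ for the projection to
$\Z_p^\times$, and $\chi=\chi_N\chi_p$ for a character of finite order. Let
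$\cB_j=\{|\kappa-k_j^\circ|\le p^{-c}\}$ be a small disc around
$(k_j^\circ,\psi_j)\in X$, with $p^c>k_j^\circ$. Its \emph{classical points} are
the integers $k_j\ge2$ in it with $k_j\equiv k_j^\circ\bmod(p-1)$. For $c$ large,
Coleman's family through $f_j$ is defined over $\cB_j$. Its $U_p$-eigenvalue
$\alpha_j(\kappa)$ has constant slope $\sigma_j$, and at a classical point it is
the $p$-stabilisation of a primitive form $f_{j,k_j}$ of conductor $N_j$ and
character $\psi_j$ \cite{Co2}. Put
\[
\cB=\cB_1\times\cB_2\times\cB_3,\quad \cA=\cO(\cB),\quad
\lambda=\alpha_1\alpha_2\alpha_3\in\cA^\times,\quad \sigma=\sigma_1+\sigma_2+\sigma_3 .
\]

\subsubsection*{Earlier work}

The four-variable theorem is the Main Theorem of Panchishkin's paper \cite{Pa},
where a proof is outlined. It builds on his work with B\"ocherer \cite{BP1} on
three fixed forms, continued in \cite{BP2}. That method uses Ibukiyama's
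operators, explicit polynomials for the iterated Shimura operator, congruences
between these polynomials, and a spectral projection on families of nearly
holomorphic triple forms. We use none of these.

The closest complete treatment we know is that of Hsieh and Yamana \cite{HY}. It
covers slope zero, square-free conductors and trivial tame characters, and it
patches four families of Eisenstein series with Hida's projector. In that setting
it proves more than \cite{Pa} asserts or we prove here: it includes twists
unramified at $p$ and the Euler factors at $N$. For unbalanced weights, positive
slope is treated in \cite{AI,GPR} by constructing large spaces of nearly
overconvergent forms on which the Gauss--Manin connection can be iterated
$p$-adically. We do not need such spaces.

\section{Generalities on the triple $L$-function}

Let $\bk=(k_1,k_2,k_3)$ be a triple of integers with $k_1\ge k_2,k_3$. Throughout,
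\[
k=k_2+k_3-k_1,\quad n_2=k_2-k,\quad n_3=k_3-k,\quad K=k_1+k_2+k_3 .
\]
Thus $n_2,n_3\ge0$ and $k_1=k+n_2+n_3$. We call $\bk$ \emph{balanced} if moreover
$k\ge2$. The critical points are then
\[
s=k_2+k_3-2-r,\qquad 0\le r\le k-2 .
\]
For classical $\bk\in\cB$, let $L(\bk,s,\chi)$ be the Euler product of degree
eight of $f_{1,k_1}\otimes f_{2,k_2}\otimes f_{3,k_3}\otimes\chi$ over the primes
$l\nmid Np$. With $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$, put
\[
\Lambda(\bk,s,\chi)=\Gamma_\CC(s)\prod_{j=1}^3\Gamma_\CC(s-k_j+1)\cdot L(\bk,s,\chi).
\]

\subsubsection*{Normalised critical values}

Petersson products are antilinear in the first variable and divided by the index
of the congruence subgroup. For a primitive form $f$ with parameters
$\alpha,\beta$ put
\[
\Pi(f)=\Big(1-\frac\beta\alpha\Big)\Big(1-\frac\beta{p\alpha}\Big)\langle f,f\rangle .
\]
If $\chi_p$ has conductor $p^v>1$ and Gauss sum $\gs(\chi_p)$, we define
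\begin{equation}\label{Lstar}
L^*(\bk,s,\chi)=
\frac{p^{4vs}}{\gs(\chi_p)^4\,\big(\chi_N(p)^4\,\psi(p)\,p^{K-3}\lambda(\bk)^2\big)^v}\cdot
\frac{\Lambda(\bk,s,\chi)}{(-2)^K\prod_j\Pi(f_{j,k_j})} .
\end{equation}
Since $\psi(p)p^{K-3}\lambda^2=\lambda^3\beta_1\beta_2\beta_3$, this has the shape
predicted by Coates and Perrin-Riou; compare \cite{HY}.

\section{The problem and the method}

We seek an analytic function on $X\times\cB$ with the value \eqref{Lstar} at
$(\chi y^r,\bk)$.

\subsubsection*{The four steps, and where their ideas come from}

\noindent$\bullet$ \emph{One Eisenstein series for all weights} (\S\ref{sEis}).
The twist at $p$ is that of \cite{BS,BP1}, written with a Schwartz function as
in \cite{HY}. The weights are adjusted by a monomial in two vector fields.

\smallskip\noindent$\bullet$ \emph{Congruences by the binomial theorem}
(\S\ref{sCong}). That differential operators become simple modulo $p^v$ on a
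small ball is also an idea of \cite{AI,GPR}. Here it is applied to one Fourier
coefficient at a time.

\smallskip\noindent$\bullet$ \emph{A Newton series in the weights}
(\S\S\ref{sLin}--\ref{sDist}). It converges by a $p$-adic form of the
Bernstein--Walsh inequality. Families are made from powers of $E_{p-1}$, as in
Coleman's work. The recursion of Lemma \ref{ext} is a form of Urban's
overconvergent projection \cite{Ur}, and its poles are removed with the operator
$\theta^{k-1}$ of \cite{Co1}. Interpolation from classical weights is used to
bound the overconvergence of the elliptic Eisenstein family in \cite{AKW}.

\smallskip\noindent$\bullet$ \emph{Three local integrals} (\S\ref{sCrit}). At the
primes dividing $N$ we use sections of small support, a device of \cite{PSR}. At
infinity a two-term recursion leads to a beta integral. Other archimedean
computations are in \cite{Ga,GH,BSP,HY}.

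\subsubsection*{What is quoted}

Besides standard facts on modular forms and curves, and the meromorphic
continuation of Eisenstein series, we quote Theorems \ref{SS} (Siegel, Shimura),
\ref{Col} (Coleman), \ref{AV} (Amice--V\'elu, Vi\v sik) and \ref{Gar} (Garrett,
Piatetski-Shapiro--Rallis). No result of \cite{Pa,BP1,BP2,HY} is used.

\section{Nearly holomorphic modular forms}

\subsubsection*{The elliptic case}

Let $M\ge5$ be a multiple of $N$ prime to $p$, to be fixed in Lemma \ref{level},
and put $\Gamma^{(m)}=\Gamma_1(M)\cap\Gamma_0(p^m)$ for $m\ge1$. Let
$R=(4\pi\operatorname{Im}z)^{-1}$ and $P=E_2-12R$. A nearly holomorphic form of
weight $w$ for $\Gamma^{(m)}$ can be written uniquely as
\[
g=\sum_{n,i}a_{n,i}q^nR^i=\sum_i g_iP^i,
\]
with $g_i$ holomorphic of weight $w-2i$. Write $|g_i|$ for the $p$-adic supremum
norm of the $q$-expansion. For an integer $e\ge0$ put
\begin{equation}\label{enorm}
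|g|_e=\sup_{n,i}p^{ei}|a_{n,i}|=\max_i p^{ei}|g_i| .
\end{equation}
The two expressions agree because $E_2$ is integral and $12$ is a unit.

Let $\theta=q\,d/dq$, and let $\vartheta=\theta-wE_2/12$ be Serre's operator. The
Shimura operator $\delta$ is the derivation given by
\begin{equation}\label{delta}
\delta g=\vartheta g+\tfrac w{12}Pg\quad(g\text{ holomorphic of weight }w),\qquad
\delta P=\tfrac1{12}(P^2-E_4).
\end{equation}
The substitution $P\mapsto E_2$ turns $\delta$ into $\theta$. Atkin's operator is
$Ug=\sum a_{pn,i}q^n(pR)^i$. It lowers the level from $\Gamma^{(m+1)}$ to
$\Gamma^{(m)}$ and preserves the level $\Gamma^{(1)}$. We denote by $\cN_w$ the
finite-dimensional space of nearly holomorphic forms of weight $w$ for
$\Gamma^{(1)}$ with $a_{0,i}=0$ for all $i$.

\subsubsection*{The Petersson linear form}

Let $f=f_{j,w}$, and put $f_0=f-\beta f(pz)$ and $f^0=f(pz)-(p\beta)^{-1}f$. Then
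$Uf_0=\alpha f_0$. The form $f^0$ is a multiple of the Atkin--Lehner transform of
the conjugate of $f_0$, and it is an eigenvector of the adjoint of $U$ with
eigenvalue $\bar\alpha$. For $g$ of weight $w$ and level $\Gamma^{(m)}$ put
\[
\ell_w(g)=\alpha^{1-m}\,\frac{\langle f^0,U^{m-1}g\rangle}{\langle f^0,f_0\rangle}.
\]
This does not depend on $m$. We have $\ell_w\circ U=\alpha\ell_w$, and
$\ell_w\circ\delta=0$ by Stokes' theorem.

The identity $\langle h,Ug\rangle=p^w\langle h(pz),g\rangle$ and the Hecke relation
at $p$ give $\langle f(pz),f\rangle=p^{1-w}(\alpha+\beta)\langle f,f\rangle/(p+1)$.
Also $\langle f(pz),f(pz)\rangle=p^{-w}\langle f,f\rangle$ and
$\alpha\bar\alpha=\beta\bar\beta=p^{w-1}$. Expanding, we get
\begin{equation}\label{norm}
\langle f^0,f_0\rangle=\frac{p^{1-w}\alpha}{p+1}\,\Pi(f),
\end{equation}
and therefore
\begin{equation}\label{ellm}
\ell_w(g)=\frac{p+1}p\cdot\frac{(p^{w/2}/\alpha)^m}{\Pi(f)}\,\langle f^{[m]},g\rangle,
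\qquad f^{[m]}=p^{mw/2}f^0(p^{m-1}z).
\end{equation}

\subsubsection*{Triple forms}

A triple form of weight $\bk$ is an element of the tensor product of three such
spaces, expanded in $q_1,q_2,q_3,R_1,R_2,R_3$. The norm $|\cdot|_e$ gives each
$R_j$ the size $p^e$, and $U$ acts in all three variables. The quotient
$\langle\mathbf f^0,\cdot\rangle/\langle\mathbf f^0,\mathbf f_0\rangle$ of
\cite{Pa} is the linear form
$\ell_\bk=\ell_{k_1}\otimes\ell_{k_2}\otimes\ell_{k_3}$. It satisfies
$\ell_\bk\circ U=\lambda(\bk)\ell_\bk$.

\section{Siegel--Eisenstein series}\label{sEis}

From now on $\chi_N$ is fixed; there are finitely many choices. In this section
and in \S\ref{sCong}, $\bk$ is any balanced triple congruent to $\bk^\circ$ modulo
$p-1$. It need not lie in $\cB$.

\subsubsection*{Sections}

Let $G=\{(h_1,h_2,h_3)\in\GL_2^3:\det h_1=\det h_2=\det h_3\}$, embedded in
$\GSp_6$ as the matrices with four diagonal blocks. Write $n(x)$ and $n^-(x)$ for
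upper and lower unipotent matrices. Let $\ee$ be the character of $\Ad/\Q$ with
$\ee_\infty(x)=e^{2\pi ix}$. Let $\tilde\chi$ be the idele class character with
$\tilde\chi_l(l)=\chi(l)$ for $l\nmid Np$. For $t\in\CC$ put
\[
\rho=\tilde\chi\tilde\psi\,|\cdot|^{k/2+t},\qquad \omega=\tilde\psi^{-1}\rho^2,\qquad \nu=k+t.
\]
On $\Z_p^\times$ we have $\rho_p=\bar\chi_p$ and $\omega_p=\rho_p^2$. A
\emph{section} is a function on $\GSp_6$ of the form
\[
F(g)=(\omega\rho)(\operatorname{sim}g)\,F(C,D),\qquad
F(aC,aD)=\omega(\det a)^{-1}F(C,D)\quad(a\in\GL_3),
\]
where $(C,D)$ is the lower half of $g$ and $\operatorname{sim}g$ is its multiplier.

For $l\nmid Np$ we take the section equal to $1$ on $\GSp_6(\Z_l)$. For $l\mid Np$
we take a Schwartz function $\Phi_l$ on $\Sym_3(\Q_l)$ and put
\begin{equation}\label{bigcell}
F_p(C,D)=\frac{\Phi_p(C^{-1}D)}{\omega_p(\det C)},\qquad
F_l(C,D)=\frac{\Phi_l(C^{-1}D)}{\omega_l(N^{-2}\det C)}\quad(l\mid N),
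\end{equation}
extended by zero where $\det C=0$. Write
$\widehat\Phi_l(T)=\int\Phi_l(S)\ee_l(-\tr TS)\,dS$, with $dS=\prod_{i\le j}dS_{ij}$.
At $p$ we choose
\[
\Phi_p(S)=\prod_ip^{-1}\one_{p^{-1}\Z_p}(S_{ii})\prod_{i<j}\gamma(S_{ij}),\qquad
\gamma(x)=\int_{\Z_p^\times}\bar\chi_p(b)\ee_p(bx)\,db .
\]
Then $\widehat\Phi_p(T)$ vanishes unless $T_{ii}\in p\Z_p$ for all $i$ and
$T_{ij}\in\Z_p^\times$ for $i\ne j$. In that case $T$ is invertible and
\[
\widehat\Phi_p(T)=\bar\chi_p(b_T),\qquad b_T=8T_{12}T_{13}T_{23}.
\]
For $l\mid N$, the function $\Phi_l$ is chosen in Lemma \ref{tame}. Until then we
use only that it is independent of $\bk,t,\chi_p$, and that $F_l$ is right
invariant under
\[
K_l^0=\{(n(x_j)\diag(u,1))_j: x_j\in\Z_l,\ u\in\Z_l^\times\}.
\]

\begin{lemm}[The level]\label{level}
Let $\chi_p$ be defined modulo $p^v$, $v\ge1$. Then $F_p$ is right invariant under
the elements of $G(\Z_p)$ that are upper triangular modulo $p^{2v}$. There is an
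$M$, independent of $\bk,t,\chi$, such that each $F_l$ with $l\mid N$ is right
invariant under the elements of $G(\Z_l)$ congruent to $1$ modulo $M$.
\end{lemm}

\begin{proof}
The function $\Phi_p$ lives on $p^{-v}\Sym_3(\Z_p)/\Sym_3(\Z_p)$, and upper
unipotents translate $S$. A lower unipotent with $c\equiv0\bmod p^{2v}$ sends
$(1,S)$ to $(1+Sc,S)$. Here $1+Sc\equiv1\bmod p^v$, so $(1+Sc)^{-1}S-S$ is integral.
The element $(\diag(a_j,u/a_j))_j$ multiplies $S_{ij}$ by $u/(a_ia_j)$. It thus
multiplies $\Phi_p$ by $\rho_p((a_1a_2a_3)^2/u^3)$, and the remaining factor of
$F_p$ by the inverse. The last assertion holds because $\Phi_l$ and the
restrictions of $\rho_l,\omega_l$ to $\Z_l^\times$ range over a finite set.
\end{proof}

\subsubsection*{Differential operators}

For $g\in\Sp_6(\R)$ write $g\binom i1=\binom{ZJ}J$, so that $J=Ci+D$. Put
\[
\Omega={}^tJ^{-1},\qquad R=(4\pi\operatorname{Im}Z)^{-1},\qquad
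q^T=e^{2\pi i\tr TZ},\qquad F^\circ=(\det J)^{-k}|\det J|^{-2t}.
\]
For a symmetric matrix $\zeta$, let $\nabla_\zeta$ be the left invariant complex
vector field that sends $g\binom i1$ to $-g\binom{-i}1\zeta$ and kills
$g\binom{-i}1$. Put $\zeta'=\Omega\zeta\,{}^t\Omega$ and
$\delta_\zeta=-\nabla_\zeta/4\pi$. From $\operatorname{Im}Z=\Omega\bar J^{-1}$ we
get $\nabla_\zeta Z=2i\zeta'$ and $\nabla_\zeta\bar Z=0$, and then
\begin{equation}\label{rules}
\delta_\zeta q^T=\tr(T\zeta')\,q^T,\qquad \delta_\zeta R=R\zeta'R,\qquad
\delta_\zeta\Omega=-\zeta'R\Omega .
\end{equation}
These fields commute. Write $\delta_{1j}$ for $\delta_\zeta$ when $\zeta$ has $1$
in the places $(1,j),(j,1)$ and $0$ elsewhere. Our section at infinity is
\[
F_\infty=\delta_{12}^{n_2}\delta_{13}^{n_3}F^\circ .
\]
It has weight $\bk$ under $\mathrm{SO}(2)^3$, since $\delta_{1j}$ raises the first
and the $j$-th weight by one.

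\subsubsection*{Fourier coefficients}

\begin{theo}[Siegel, Shimura \cite{Sh1,Sh2}]\label{SS}
Let $T$ be an invertible symmetric matrix of size $3$.

{\rm(a)} For $l\nmid Np$, the integral $\int F_l(1,S)\ee_l(-\tr TS)\,dS$ vanishes
unless $T$ is half-integral at $l$. It then equals
$(1-\omega_l(l))(1-l^2\omega_l(l)^2)\,M_{T,l}(\omega_l(l))$, where $M_{T,l}$ is a
polynomial over $\Z$ depending only on $T$ and $l$, equal to $1$ for almost all $l$.

{\rm(b)} The integral
$\int_{\Sym_3(\R)}\det(Z+S)^{-a}\det(\bar Z+S)^{-b}\ee_\infty(-\tr TS)\,dS$
extends to an entire function of $(a,b)$. For $b=0$ it vanishes unless $T>0$, and
then equals
\[
\frac{(-2\pi i)^{3a}}{4\pi^2\,\Gamma(a)\Gamma(2a-2)}\,(4\det T)^{a-2}q^T .
\]
\end{theo}

Let $E(g)=\sum_\xi F(\xi g)$ be the Eisenstein series of the product $F$ of our
sections, and put
\[
E^*=L^{Np}(k+2t,\chi^2\psi)\,L^{Np}(2k+4t-2,\chi^4\psi^2)\,E .
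\]
For $T$ half-integral outside $N$ and in the support of $\widehat\Phi_p$, define
$c(T,d)$ by the identity of Dirichlet polynomials
\[
\sum_dc(T,d)d^{-z}=N^{-2z}\prod_{l\mid N}\widehat\Phi_l(T)
\prod_{l\nmid Np}M_{T,l}\big(\chi_N^2\psi(l)\,l^{-z}\big).
\]
For other $T$ put $c(T,d)=0$. These numbers are $p$-adically bounded, vanish when
$p\mid d$, and do not depend on $\bk,t,\chi_p$.

\begin{prop}[The kernel]\label{kernel}
Let $0\le r\le k-2$, and let $\chi_p$ be defined modulo $p^v$, $v\ge1$. On
$G(\Ad)$ the series $E^*$ is holomorphic at $t=-r$. Its value there, divided by
\[
c_\infty=\frac{i^k\,8^r(2\pi)^{3\nu-2}}{\Gamma(\nu)\Gamma(2\nu-2)}\qquad(\nu=k-r\ge2),
\]
corresponds to a triple form of weight $\bk$ and level $\Gamma^{(2v)}$, namely
\begin{equation}\label{Four}
\cE_\bk(r,\chi)=\sum_{T>0}\sum_dc(T,d)\,d^{2r-k}\chi_p(d^2/b_T)\,Q_T\;
q_1^{T_{11}}q_2^{T_{22}}q_3^{T_{33}} .
\end{equation}
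Here $Q_T$ is the value at $\Omega=1$, $B=T$, $R=\diag(R_1,R_2,R_3)$ of the polynomial
\begin{equation}\label{QT}
(q^{-T}\delta_{12}\,q^T)^{n_2}\,(q^{-T}\delta_{13}\,q^T)^{n_3}\,
(\det\Omega)^k\,\det(1-R\partial)^r\,(4\det B)^{k-r-2},
\end{equation}
where $B$ is an auxiliary symmetric matrix, on which the $\delta_{1j}$ do not act,
and $\partial$ is the matrix with entries $\partial/\partial B_{ii}$ and
$\frac12\partial/\partial B_{ij}$ for $i\ne j$.
\end{prop}

\begin{proof}
First use $F^\circ$ in place of $F_\infty$, and let $g\in\Sp_6(\R)$. Since $F_p$
vanishes where $\det C=0$, only the cosets $(1,S)$ with $S\in\Sym_3(\Q)$ contribute
to $E(g)$. So every Fourier coefficient is a product of local integrals, and the
factor $\widehat\Phi_p(T)$ removes the singular $T$. By Theorem \ref{SS} all the
coefficients of $E^*$ are entire in $t$. Hence $E^*$ has no pole on $\Sp_6(\R)$.

By the product formula, $\prod_{l\mid N}\omega_l(N^2)=N^{-2(k+2t)}\chi_p(N^2)^2$.
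So at $t=-r$ the finite places contribute $\sum_dc(T,d)d^{2r-k}\chi_p(d^2/b_T)$.

The infinite place contributes $(\det\Omega)^k(\det\operatorname{Im}Z)^{-r}$ times
the integral (b) at $(a,b)=(\nu,-r)$. Take $\operatorname{Re}a$ large and
$b=-r$, and write $\bar Z+S=(Z+S)-2i\operatorname{Im}Z$. After the factor $q^T$ is
removed, the Fourier transform turns multiplication by $Z+S$ into
$\frac i{2\pi}\partial$. So $\det(\bar Z+S)^r$ acts as
$(-2i)^{3r}(\det\operatorname{Im}Z)^r\det(1-R\partial)^r$. Continuing to $a=\nu$,
we find that the contribution is zero unless $T>0$, and is then
\[
c_\infty\,q^T(\det\Omega)^k\det(1-R\partial)^r(4\det B)^{\nu-2}\big|_{B=T}.
\]
Apply $\delta_{12}^{n_2}\delta_{13}^{n_3}$ and restrict to $\SL_2(\R)^3$. This
gives \eqref{Four}. The result is an automorphic form of weight $\bk$, polynomial
in the $R_j$, and its level is given by Lemma \ref{level}. By that lemma and
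strong approximation, $E^*$ is determined on $G(\Ad)$ by its values on
$\SL_2(\R)^3$.
\end{proof}

\section{Statement of the main result}

\subsubsection*{Main Theorem (the analytic function of four variables)}

{\it For a sufficiently small neighbourhood $\cB$ of $\bk^\circ$ the following hold.

\smallskip\noindent{\rm1)} There is a rigid analytic function $\cL$ on
$X\times\cB$ such that
\[
\cL(\chi y^r,\bk)=\ell_\bk\big(\cE_\bk(r,\chi)\big)
\]
for all classical balanced $\bk\in\cB$, all $0\le r\le k_2+k_3-k_1-2$ and all
characters $\chi$ of $Y$ of finite order.

\smallskip\noindent{\rm2)} If moreover $p$ divides the conductor of $\chi$, then
\[
\cL(\chi y^r,\bk)=c_0\,L^*(\bk,\,k_2+k_3-2-r,\,\chi),
\]
where $c_0\in\Q^\times$ depends only on $N$ and $p$.

\smallskip\noindent{\rm3)} The function $\cL$ is the Mellin transform of an
$\cA$-valued distribution of order $2\sigma$ on $Y$. In particular, at every point
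of $\cB$ it is of type $o(\log^H)$ in $x\in X$, with $H=[2\ord_p\lambda]+1$.}

\medskip\noindent{\sc Remark.} Dividing the kernel by $c_0$ removes this constant.
We then have the three assertions of the Main Theorem of \cite{Pa}, with our
kernel in place of the one used there. That theorem lists the kinds of factors in
$L^*$ without giving a formula; \eqref{Lstar} is our explicit choice. It also
requires three twists of $\chi$ to be ramified at every prime dividing $Np$. We
need no condition at $N$.

\subsubsection*{Plan of the proof}

In \S\ref{sCong} we show that the differences of order $i$ of the kernel, taken in
the weights, have size $p^{-i}$. They are classical forms, and their weight grows
linearly in $i$. In \S\ref{sLin} we interpolate the Petersson product of such a
form at a cost of only $p^{i/2}$. Summing the Newton series gives 1) and 3) in
\S\ref{sDist}. Part 2) is proved independently in \S\ref{sCrit}.

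\section{Congruences between triple modular forms}\label{sCong}

Define $\cE_\bk(\phi)$, for $\phi$ locally polynomial of degree at most $k-2$ on
$\Z_p^\times$, by linearity from $\cE_\bk(\chi_py^r)=\cE_\bk(r,\chi_N\chi_p)$. Fix
$j\ge0$ and consider the test functions
\[
\phi=\one_{a+p^v\Z_p}(y)\,(y/a-1)^j\qquad(v\ge1,\ p\nmid a).
\]
The balanced triples congruent to $\bk^\circ$ modulo $p-1$ with $k\ge j+2$ are
given by
\[
(k,n_2,n_3)=(k^*,n_2^*,n_3^*)+(p-1)\mm,\qquad\mm\in\Z_{\ge0}^3,
\]
where the starred integers are the smallest possible ones. Call these triples
$\bk(\mm)$.

Let $A=E_{p-1}$, so that $A\equiv1\bmod p$. Put
\[
\mathbf A^\mm=A(q_1)^{m_1+m_2+m_3}A(q_2)^{m_1+m_2}A(q_3)^{m_1+m_3},
\]
a triple form of weight $\bk(\mm)-\bk(0)$. For an integer $e\ge0$ put
\[
G_\mm=U^{2v+e}\cE_{\bk(\mm)}(\phi),\qquad
D_\ii=\sum_{\mm\le\ii}(-1)^{|\ii-\mm|}\binom\ii\mm\mathbf A^{\ii-\mm}G_\mm ,
\]
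where $|\ii|=i_1+i_2+i_3$. Then $D_\ii$ lies in the tensor product of three spaces
$\cN_w$, and has weight $\bk(\ii)$. Binomial inversion gives Newton's formula
\begin{equation}\label{Newton}
G_\mm=\sum_{\ii\le\mm}\binom\mm\ii\mathbf A^{\mm-\ii}D_\ii .
\end{equation}

\begin{prop}[Congruences]\label{cong}
We have $|D_\ii|_e\le C\,p^{-vj-|\ii|}$, where $C=\sup|c(T,d)|$.
\end{prop}

\begin{proof}
Consider functions of several integer variables with values in a $p$-adically
complete ring. Say that such a function has \emph{type $v$} if it can be written
as $\sum_{i\ge0}p^{vi}\Psi_i$, where $\Psi_i$ is a linear combination, over that
ring, of integer-valued polynomials of total degree at most $i$. Type $v$ implies
type $1$. It is preserved by sums, products and integral affine changes of
variable. We use two further facts.
\begin{itemize}
\item[(i)] A first difference of a function of type $v$ is $p^v$ times a function
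of type $v$.
\item[(ii)] If $\Theta_1,\dots,\Theta_h$ are operators congruent to $1$ modulo
$p^v$, commuting or not, then $\Theta_1^{x_1}\cdots\Theta_h^{x_h}(1)$ has type $v$
in $x_1,\dots,x_h\ge0$. This is the binomial theorem.
\end{itemize}

By \eqref{Four}, a pair $(T,d)$ contributes to $G_\mm$ only if $p^v$ divides every
$T_{ii}$ and $d^2\equiv ab_T\bmod p^v$. Fix such a pair, and consider the ring
\[
\cR=\Z_p\big\langle p^{-2v}R,\ p^{-v}(\Omega-1),\ p^{-v}(B-T)\big\rangle
\]
of restricted power series in the entries of these three matrices. By
\eqref{rules}, the derivations $\delta_{12},\delta_{13}$ send its generators into
$p^v\cR$. The entries of $R\partial$ also send $\cR$ into $p^v\cR$. So the five
operators in \eqref{QT} are congruent on $\cR$, modulo $p^v$, to the units
\[
2T_{12},\qquad 2T_{13},\qquad 1,\qquad 1,\qquad b_T .
\]
By (ii), the term $(T,d)$ of $\cE_\bk(\one_{a+p^v\Z_p}(y/a)^r)$ is the product of
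\begin{equation}\label{unit}
c(T,d)\,(2T_{12})^{n_2}(2T_{13})^{n_3}\,b_T^{\,k-2}d^{-k}
\end{equation}
and a function of $(k,n_2,n_3,r)$ of type $v$ with values in
$\Z_p\langle p^{-2v}R\rangle$.

To pass to $\phi$ we take the $j$-th difference at $r=0$. By (i) this gives a
factor $p^{vj}$. The operator $U^{2v+e}$ replaces $p^{-2v}R$ by $p^eR$, which has
norm $1$. Along $\bk(\mm)$, the unit multiplying $c(T,d)$ in \eqref{unit} has type
$1$ by Fermat's little theorem, and $\mathbf A^{-\mm}$ has type $1$ too. Hence
$\mathbf A^{-\mm}G_\mm$ is a constant of size at most $Cp^{-vj}$ times a function
of $\mm$ of type $1$ with values of norm at most $1$. Its $\ii$-th difference at
$0$ is $\mathbf A^{-\ii}D_\ii$. Now apply (i) again.
\end{proof}

\section{The Petersson linear form in a family}\label{sLin}

This section concerns one family. We drop the index $j$ from $k_j^\circ$ and
$\alpha_j$, and write $\cO=\cO(\cB_j)$, with its Gauss norm.

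\begin{prop}[Interpolation at small cost]\label{interp}
There are constants $e$ and $C$ with the following property. For every $w\ge2$
with $w\equiv k^\circ\bmod(p-1)$ there is a linear map $I_w:\cN_w\to\cO$ such that
\[
\|I_w(g)\|\le C\,p^{w/(6(p-1))}\,|g|_e,\qquad
I_w(g)(w')=\ell_{w'}\big(A^{(w'-w)/(p-1)}g\big)
\]
for all classical points $w'\ge w$ of $\cB_j$.
\end{prop}

\subsubsection*{What Coleman's theory provides}

Let $\cX$ be the modular curve of $\Gamma^{(1)}$. For a small rational
$\epsilon>0$, let $\cX(\epsilon)$ be the locus $|A|\ge p^{-\epsilon}$ of $X_1(M)$,
embedded in $\cX$ by the canonical subgroup. It is the union of the ordinary locus
and of one annulus $p^{-\epsilon}\le|z|<1$, with $|z|=|A|$, for each supersingular
point \cite{Ka}. For $w\in\Z$ let $M_w$ be the Banach space of forms of weight $w$
on $\cX(\epsilon)$, with the norm
\[
\|g\|=\sup_{\cX(\epsilon)}|g^{p-1}/A^w|^{1/(p-1)}.
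\]
Multiplication by $A$ is an isometry. Families of weight $\kappa-2i$ are the
elements of
\[
M_{\kappa-2i}=A^{(\kappa-k^\circ)/(p-1)}\big(M_{k^\circ-2i}\,\widehat\otimes\,\cO\big)\subset\cO[[q]],
\]
with the norm of the second factor. The operators $\vartheta$ and $E_4$ between
these modules are bounded independently of $i$. Indeed, the formula
$\vartheta(A^xg)=A^x(\vartheta g+xg\,\vartheta A/A)$ reduces this to their
continuity in finitely many integral weights.

\begin{theo}[Coleman \cite{Co1,Co2}]\label{Col}
For all small $\epsilon$ and $\cB_j$, the operator $U$ is compact on each
$M_{\kappa-2i}$ and on its specialisations. There is a continuous $\cO$-linear form
$\bl:M_\kappa\to\cO$ with $\bl\circ U=\alpha\bl$, whose specialisation at a
classical point $w$ agrees with $\ell_w$ on holomorphic forms for $\Gamma^{(1)}$.
\end{theo}

The linear form comes with the construction of the family; see also
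\cite[\S4]{Lo}. We recall how. Since $\sigma_j<k^\circ-1$ and $\alpha\ne\beta$,
classicality and multiplicity one show that the generalised Hecke eigenspace of
$f_0$, in tame level $N_j$, is a line. By Riesz theory it spreads over a small disc
to a Hecke-stable direct summand of rank one, generated by the family. Then $\bl$
is the normalised trace to tame level $N_j$, followed by the coordinate on this
summand. At a classical point both $\bl$ and $\ell_w$ are, in tame level $N_j$,
Hecke eigenfunctionals with the same eigenvalues and with value $1$ on $f_0$. So
they coincide.

\subsubsection*{From the $q$-expansion to the annuli}

Let $d_A$ be the number of zeros of $A$ on $\cX$. We fix $\epsilon$ with
$\epsilon d_A\le1/6$.

\begin{lemm}\label{BW}
A holomorphic form $g$ of weight $w$ for $\Gamma^{(1)}$ satisfies
$\|g\|\le p^{w/(6(p-1))}|g|$.
\end{lemm}

\begin{proof}
Assume $g\ne0$. The rational function $\varphi=g^{p-1}/A^w$ on $\cX$ has degree at
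most $wd_A$ and no pole on $\cX(\epsilon)$. Its $q$-expansion has norm
$|\varphi|\le|g|^{p-1}$. On one of the annuli write $\varphi=\sum c_nz^n$, and put
$m(\varrho)=\max_n|c_n|\varrho^n$.

The supremum of $\varphi$ on the ordinary locus and $\limsup_{\varrho\to1}m(\varrho)$
are both at most $|\varphi|$. For a function $h/A^n$, with $h$ a classical form of
level $M$, this follows from the $q$-expansion principle; and such functions are
dense in $M_0$ \cite{Ka}.

Suppose that a single term $c_nz^n$, with $n\ne0$, dominates on a circle
$|z|=\varrho$. Choose $b\in\CC_p$ with $|b|=m(\varrho)$. By the Newton polygon,
$\varphi-b$ has $|n|$ zeros on that circle. Hence $|n|\le wd_A$. So $\log m$, a
piecewise linear function of $\log\varrho$, has slopes of absolute value at most
$wd_A$. Therefore $\sup_{\cX(\epsilon)}|\varphi|\le p^{\epsilon wd_A}|g|^{p-1}$.
\end{proof}

\subsubsection*{From holomorphic to nearly holomorphic forms}

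Formulas \eqref{delta} define $\delta$ on formal polynomials in $P$ whose
coefficients are families.

\begin{lemm}\label{ext}
The form $\bl$ extends to an $\cO$-linear form on $\bigoplus_{i\ge0}M_{\kappa-2i}P^i$
that kills the image of $\delta$. For suitable $C$ and $e$ it satisfies
$\|\bl(gP^i)\|\le Cp^{ei}\|g\|$.
\end{lemm}

\begin{proof}
For $i\ge1$ and $g\in M_{\kappa-2i}$, formulas \eqref{delta} give
\begin{equation}\label{rec}
12\,\delta(gP^{i-1})=(\kappa-i-1)\,gP^i+12(\vartheta g)P^{i-1}-(i-1)E_4\,gP^{i-2}.
\end{equation}
So we must define, by induction on $i$,
\[
\bl(gP^i)=\frac{\bl\big((i-1)E_4\,gP^{i-2}-12(\vartheta g)P^{i-1}\big)}{\kappa-i-1}.
\]
The Gauss norm is multiplicative and $\|\kappa-i-1\|\ge p^{-c}$, so the estimate
follows by induction. It remains to see that the numerator vanishes at
$\kappa=i+1$ when this point lies in $\cB_j$. In that case $i+1\ge k^\circ$, because
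$p^c>k^\circ$, and hence $i>\sigma_j$.

Specialise at $\kappa=i+1$, so that $g$ has weight $1-i$ in \eqref{delta}. The
numerator is $-12\,\bl(\delta(gP^{i-1}))$. The leading term of $\delta^{i-1}g$ is
$12^{1-i}(1-i)(2-i)\cdots(-1)\,gP^{i-1}$, with a non-zero constant. By induction
$\bl\circ\delta$ kills the lower terms. So it suffices to prove $\bl(\delta^ig)=0$.

By \eqref{delta}, the commutator $12[\partial/\partial P,\delta]$ is multiplication
by the weight. The weights $1-i,3-i,\dots,i-1$ have sum zero, so $\delta^ig$ does
not involve $P$. It therefore equals $\theta^ig$; this is Bol's identity. Since
$U\theta^i=p^i\theta^iU$, the form $g\mapsto\bl(\theta^ig)$ kills the image of
$U-\alpha p^{-i}$. Now $U$ does not increase the norm of $q$-expansions, and
$|\alpha p^{-i}|>1$. So $U-\alpha p^{-i}$ is injective. As $U$ is compact, it is
also surjective, and the form is zero.
\end{proof}

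\begin{proof}[Proof of Proposition \ref{interp}]
Put $I_w(g)=\bl(A^{(\kappa-w)/(p-1)}g)$. The estimate follows from Lemmas \ref{BW}
and \ref{ext} and from \eqref{enorm}. At a classical point $w'$, the forms $\bl$
and $\ell_{w'}$ agree on holomorphic forms, and both kill \eqref{rec}. For a
non-zero classical coefficient of $P^i$ we have $w'\ge2i$. So $w'-i-1\ne0$ unless
$w'=2$, and for $w'>2$ the two forms agree by induction on $i$. If $w'=w=2$, then
$g=g_0+g_1P$ with $g_1$ constant. Since $g\in\cN_2$ has no term $q^0R$, we have
$g_1=0$ and $g$ is holomorphic.
\end{proof}

\section{Distributions and admissible measures: proof of 1) and 3)}\label{sDist}

\begin{theo}[Amice--V\'elu, Vi\v sik \cite{AV,Vi}; see \cite{Cz}]\label{AV}
Let $u\ge0$ and let $h>u$ be an integer. Let $\mu$ be an $\cA$-valued linear form
on the locally polynomial functions of degree less than $h$ on $\Z_p^\times$, with
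\[
\sup_a\big\|\mu\big(\one_{a+p^v\Z_p}(y-a)^j\big)\big\|=O(p^{v(u-j)})\qquad(0\le j<h).
\]
Then $\mu$ extends uniquely to a locally analytic distribution of order $u$. Its
Mellin transform $x\mapsto\mu(x)$ is rigid analytic, of growth $O(\log^u)$.
\end{theo}

(The scalar statement gives this one when applied to each Taylor coefficient of an
element of $\cA$, the bounds being uniform.)

\subsubsection*{The Newton series}

Choose $e$ large enough for the three families. Let $I$ be the tensor product of
the three maps of Proposition \ref{interp}. All the norms involved are weighted
suprema of coefficients, so we may apply the three estimates one variable at a
time. The three weights of $D_\ii$ add up to at most $3(p-1)|\ii|$ plus a constant
depending on $j$. With Proposition \ref{cong} this gives
\[
\|I(D_\ii)\|\le C_j\,p^{|\ii|/2}\,p^{-vj-|\ii|},
\]
where $C_j$ does not depend on $a,v,\ii$.

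The equation $\bk=\bk(\mm)$ defines $m_1,m_2,m_3$ as affine functions on $\cB$, of
norm at most $1$. Hence $\|\binom\mm\ii\|\le p^{|\ii|/(p-1)}\le p^{|\ii|/4}$ in
$\cA$. So the series
\begin{equation}\label{mu}
\boxed{\ \mu(\phi)=\lambda^{-2v-e}\sum_{\ii\in\Z_{\ge0}^3}\binom\mm\ii I(D_\ii)\ }
\end{equation}
converges in $\cA$, and
\begin{equation}\label{growth}
\|\mu(\phi)\|\le C_j\,p^{e\sigma}\,p^{v(2\sigma-j)} .
\end{equation}
At a classical point $\bk=\bk(\mm)$ of $\cB$, only the terms with $\ii\le\mm$
survive. By Proposition \ref{interp} and \eqref{Newton},
\begin{equation}\label{spec}
\mu(\phi)(\bk)=\lambda(\bk)^{-2v-e}\ell_\bk(G_\mm)=\ell_\bk\big(\cE_\bk(\phi)\big).
\end{equation}
This holds for every classical balanced $\bk\in\cB$ with $k\ge j+2$.

\subsubsection*{Conclusion}

For each $j$ these points are Zariski dense in $\cB$: in the coordinates
$(k,n_2,n_3)$ they form a product of three infinite sets. The right side of
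\eqref{spec} is linear in $\phi$. So $\mu$ respects all linear relations between
our test functions, and it defines a linear form on all locally polynomial
functions.

By \eqref{growth}, Theorem \ref{AV} applies with $u=2\sigma$ and any $h>2\sigma$.
By uniqueness the extension does not depend on $h$, so it agrees with $\mu$ in all
degrees. Its Mellin transform defines $\cL$ on the part of $X$ with tame character
$\chi_N$. Letting $\chi_N$ vary gives a distribution on $Y$, and proves 3).
Finally, $\chi_py^r$ is a combination of test functions with $j\le r$, so
\eqref{spec} proves 1). \qed

\section{Critical values: proof of 2)}\label{sCrit}

\subsubsection*{Garrett's integral}

Let $\eta\in\Sp_6(\Z)$ have the lower half
\[
\left(\begin{array}{ccc|ccc}1&1&1&0&0&0\\0&0&0&-1&1&0\\0&0&0&-1&0&1\end{array}\right).
\]
The Lagrangian spanned by these rows has an open $G$-orbit. Its stabiliser is the
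product of the scalars $Z_G$, the group $U^0=\{(n(x_j))_j:\sum x_j=0\}$, and the
diagonally embedded matrices $\diag(a,1)$. Every section satisfies
$F(\eta\diag(a,1)h)=\rho(a)F(\eta h)$.

\begin{theo}[Garrett \cite{Ga}, Piatetski-Shapiro and Rallis \cite{PSR}]\label{Gar}
Let $\pi_1,\pi_2,\pi_3$ be cuspidal representations of $\GL_2(\Ad)$ whose central
characters have product $\omega\rho^{-2}$. Let
$\varphi\in\pi_1\otimes\pi_2\otimes\pi_3$ have Whittaker function $\prod_lW_l$. For
$\operatorname{Re}t$ large,
\[
\int_{Z_G(\Ad)G(\Q)\backslash G(\Ad)}E\,\varphi=\prod_{l\le\infty}\mathcal Z_l,\qquad
\mathcal Z_l=\int_{(Z_GU^0\backslash G)(\Q_l)}W_l(h)F_l(\eta h)\,dh,
\]
with absolute convergence. For normalised unramified data,
\[
\mathcal Z_l=\frac{L_l(-\frac12,\pi_1\times\pi_2\times\pi_3\otimes\rho)}
{L_l(0,\omega)\,L_l(-2,\omega^2)} .
\]
\end{theo}

We use Haar measures giving rational volume to compact open subgroups, and
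$dx\,dy/y^2$ on the upper half plane. The sign $\doteq$ means equality up to a
factor in $\Q^\times$ depending only on $N$ and $p$.

Let $\bk\in\cB$ be classical and balanced, and let $\chi_p$ have conductor $p^v>1$.
Put $\tau=\left(\begin{smallmatrix}0&-p^{-2v}\\1&0\end{smallmatrix}\right)\in\GL_2(\Q_p)$.
On the unitary adelic lift of $f=f_{j,k_j}$, the element $\diag(p^{-1},1)$ at $p$
acts as $f\mapsto p^{k_j/2}f(pz)$, and the scalar $p$ acts by $\psi_j(p)$. It follows
that the form $f^{[2v]}$ of \eqref{ellm} is the translate by $\tau$ of
$f-\alpha_jf(pz)$.

We take for $\varphi$ the complex conjugate of the product of the three forms
$f^{[2v]}$, with Whittaker functions for the character $\bar\ee$. The product of the
central characters is $\tilde\psi^{-1}$, as required. The unramified numerators
multiply to $L(\bk,s,\chi)$ with $s=k_2+k_3-2+t$. The denominators cancel the
factor in the definition of $E^*$. By \eqref{ellm}, Proposition \ref{kernel} and
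analytic continuation,
\begin{equation}\label{global}
\ell_\bk(\cE_\bk(r,\chi))\doteq\frac{p^{vK}\lambda(\bk)^{-2v}}{c_\infty\prod_j\Pi(f_{j,k_j})}
\Big[L(\bk,s,\chi)\,\mathcal Z_\infty\mathcal Z_p\prod_{l\mid N}\mathcal Z_l\Big]_{t=-r}.
\end{equation}

\subsection{The primes dividing $N$}

\begin{lemm}\label{tame}
For $l\mid N$ there is a Schwartz function $\Phi_l$, independent of $\bk,t,\chi_p$,
such that $F_l$ is right $K_l^0$-invariant and $\mathcal Z_l=1$.
\end{lemm}

\begin{proof}
Here $W_l=W_1W_2W_3$ is a product of new vectors, each equal to $1$ on
$\diag(\Z_l^\times,1)$. Put
\[
W_1'(h)=\int_{\Z_l}\ee_l(b/N)\,W_1(h\,n(b/N))\,db,\qquad W'=W_1'W_2W_3 .
\]
Then $W'(\diag(a,1))=\one_{1+N\Z_l}(a)$. Let $h_0=(1,n^-(N),n^-(N))$, and let $K'$
be the principal congruence subgroup of level $N^3$ in $G(\Z_l)$. The function $W'$
is right invariant under $h_0$ and $K'$.

For $h\in h_0K'$, the lower half $(C,D)$ of $\eta h$ has
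$\det C\in N^2(1+N\Z_l)$. As the orbit is open, the resulting matrices $C^{-1}D$
form a compact open set. Let $\Phi'$ be its characteristic function, and $F'$ the
section given by \eqref{bigcell}. Then $F'(\eta h)=1$ on $h_0K'$, and $F'(\eta h)$
vanishes outside the product of the stabiliser with $h_0K'$. So $W'(h)F'(\eta h)$
is the characteristic function of $Z_GU^0\diag(1+N\Z_l,1)h_0K'$. Its integral is a
positive rational number depending only on $l$ and $N$. Divide $\Phi'$ by it.

Now move the translations $n(b/N)$ from $W_1$ to $F'$, and then average the section
over $K_l^0$, which fixes $W_l$. The integral remains $1$. These operations replace
$\Phi'$ by a finite combination of its translates and dilates. The coefficients
involve $\rho_l$ and $\omega_l$ only on $\Z_l^\times$, where these characters are
fixed.
\end{proof}

\subsection{The prime $p$}

\begin{lemm}\label{atp}
$\mathcal Z_p\doteq\gs(\bar\chi_p)^4\big(\chi_N(p)^{-4}\psi(p)^{-1}p^{2k+4t-9}\big)^v$.
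\end{lemm}

\begin{proof}
We omit the index $p$ on $\rho$ and $\omega$, and write $\gs=\gs(\bar\chi_p)$. We
have $\mathcal Z_p=\int W(h)F_p(\eta h\tau^{-1})\,dh$, where $W$ is Iwahori
invariant and $W(1)=1$. Use the coordinates
\[
h_j=n(x_j)\diag(a/d_j,d_j)\,n^-(c_j),\qquad d_1=1,\qquad x_1+x_2+x_3=a/z .
\]
The measure is $|d_2d_3/(az)|^2\,dz\,d^\times a\,d^\times d_2\,d^\times d_3\,dc_1dc_2dc_3$.
The lower half of $\eta h$ satisfies
\[
\det D=ad_2d_3/z,\qquad D^{-1}C=\big(z/(d_id_j)\big)_{i,j}+\diag(c_1,c_2,c_3).
\]
The lower half of $\eta h\tau^{-1}$ is $(-p^{2v}D,C)$. Hence
\[
F_p(\eta h\tau^{-1})=(\rho^2\omega^{-4})(p)^v\,\rho(a)\,\omega\big(z/(d_2d_3)\big)\,
\Phi_p(-p^{-2v}D^{-1}C).
\]
Since $\chi_p$ is primitive, $\gamma$ is supported on $p^{-v}\Z_p^\times$, and
$\gamma(-u/p^v)=p^{-v}\gs\,\rho(u)^{-1}$ for a unit $u$. The off-diagonal entries
therefore force $z=p^vu$ with $u,d_2,d_3$ units. They contribute
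$p^{-3v}\gs^3\rho(d_2^2d_3^2/u^3)$. The diagonal entries confine each $c_j$ to a
coset of $p^{2v-1}\Z_p$ inside $p\Z_p$, and their integral is $p^{-6v}$. On this set
$W(h)=\ee_p(-a/z)W(\diag(a,1))$. We are left with
\[
\mathcal Z_p\doteq(\rho^2\omega^{-3})(p)^vp^{-8v}\gs^3
\int_{\Q_p^\times}\frac{W(\diag(a,1))}{|a|^2}
\int_{\Z_p^\times}\rho\Big(\frac au\Big)\ee_p\Big(\frac{-a}{up^v}\Big)du\,d^\times a .
\]
The inner integral is $\rho(a)\gamma(-a/p^v)=p^{-v}\gs\,\one_{\Z_p^\times}(a)$.
Finally, $(\rho^2\omega^{-3})(p)=\chi_N(p)^{-4}\psi(p)^{-1}p^{2k+4t}$.
\end{proof}

\subsection{The infinite place}

\begin{lemm}\label{atinf}
With $\varkappa=K+3t-3$,
\[
\mathcal Z_\infty\doteq i^{-k}(2\pi)^{k+2t}(4\pi)^{-\varkappa}\,
\frac{\Gamma(s)\prod_j\Gamma(s-k_j+1)}{\Gamma(\nu)\,\Gamma(2\nu-2)} .
\]
\end{lemm}

\begin{proof}
Take $\operatorname{Re}t$ large. The matrix $u=J^{-1}\bar J$ is symmetric and
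unitary, and
\[
\nabla_\zeta u=u\zeta u,\qquad \nabla_\zeta F^\circ=\nu\tr(u\zeta)F^\circ .
\]
Let $\nabla_1$ be the field with $\zeta=\diag(1,0,0)$. It belongs to the complexified
Lie algebra of $G$ and kills the antiholomorphic function $W_\infty$. So the integral
vanishes on sections in the image of $\nabla_1$. We compute modulo this image.

Let $\xi={}^t(0,\xi_2,\xi_3)$ and $\nabla=-4\pi(\xi_2\delta_{12}+\xi_3\delta_{13})$.
Put $x=\xi_2u_{12}+\xi_3u_{13}$ and $x'={}^t\xi u\xi$. Then
$\nabla x=x^2+u_{11}x'$, $\nabla_1x=u_{11}x$ and $\nabla_1x'=x^2$. Hence
\begin{align*}
\nabla(x^mF^\circ)&=\big((2\nu+m)x^{m+1}+m\,u_{11}x'x^{m-1}\big)F^\circ&&(m\ge0),\\
\nabla_1(x'x^{m-1}F^\circ)&=\big(x^{m+1}+(\nu+m-1)\,u_{11}x'x^{m-1}\big)F^\circ&&(m\ge1).
\end{align*}
Eliminating the last terms gives
\[
\nabla(x^mF^\circ)\equiv\frac{(\nu+m)(2\nu+m-2)}{\nu+m-1}\,x^{m+1}F^\circ .
\]
Iterate this $n=n_2+n_3$ times and compare the coefficients of
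$\xi_2^{n_2}\xi_3^{n_3}$:
\begin{equation}\label{red}
F_\infty\equiv(-4\pi)^{-n}\,\frac{\nu+n-1}{\nu-1}\,\frac{\Gamma(2\nu+n-2)}{\Gamma(2\nu-2)}\;
u_{12}^{n_2}u_{13}^{n_3}F^\circ .
\end{equation}

It remains to integrate the last section. The function $W_\infty$ is supported on
positive determinants, and the integrand is invariant under $\mathrm{SO}(2)^3$. Let
$h_j=n(x_j)\diag(y_j^{1/2},y_j^{-1/2})$, and now write $z=x+iy=\sum_j(x_j+iy_j)$. Then
$W_\infty(h)=e^{-2\pi i\bar z}\prod y_j^{k_j/2}$, and at $\eta h$ we have
\[
\det J=z\,(y_1y_2y_3)^{-1/2},\qquad u_{1j}=-2i\sqrt{y_1y_j}\,/z\quad(j=2,3).
\]
So the integral is
\begin{equation}\label{I}
(-2i)^n\int z^{-\nu-n}\,\bar z^{-t}\,e^{-2\pi i\bar z}\,dx\prod_jy_j^{k_j+t-2}dy_j .
\end{equation}
Write $z^{-\nu-n}$ and $\bar z^{-t}$ as gamma integrals. Then the integral over $x$ is
\[
\frac{i^{-k_1}(2\pi)^{k_1+2t}}{\Gamma(\nu+n)\Gamma(t)}
\int_0^\infty(1+b)^{\nu+n-1}b^{t-1}e^{-4\pi y(1+b)}\,db .
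\]
The integrals over the $y_j$ give
$(4\pi(1+b))^{-\varkappa}\prod_j\Gamma(k_j+t-1)$. The remaining beta integral is
$\Gamma(t)\Gamma(s)/\Gamma(2\nu+n-2)$. Thus \eqref{I} equals
\[
(-2i)^n\,i^{-k_1}(2\pi)^{k_1+2t}(4\pi)^{-\varkappa}\,
\frac{\Gamma(s)\prod_j\Gamma(k_j+t-1)}{\Gamma(\nu+n)\,\Gamma(2\nu+n-2)} .
\]
Multiply by the constant in \eqref{red}, and use
\[
k_1+t=\nu+n,\quad \nu-1=s-k_1+1,\quad k_3+t-1=s-k_2+1,\quad k_2+t-1=s-k_3+1 .\qedhere
\]
\end{proof}

\subsection{Comparison of the complex and the $p$-adic values}

At $t=-r$, Lemma \ref{atinf} and the value of $c_\infty$ give
\[
\mathcal Z_\infty/c_\infty\doteq(-2)^{-K}\,\Gamma_\CC(s)\prod_j\Gamma_\CC(s-k_j+1).
\]
Next, $\gs(\bar\chi_p)^4=p^{4v}\gs(\chi_p)^{-4}$ and $K+2k-4r-5=4s-(K-3)$. So Lemma
\ref{atp} gives
\[
p^{vK}\lambda(\bk)^{-2v}\mathcal Z_p\doteq
\frac{p^{4vs}}{\gs(\chi_p)^4\big(\chi_N(p)^4\psi(p)p^{K-3}\lambda(\bk)^2\big)^v}.
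\]
By Lemma \ref{tame} the other local integrals are $1$. Substituting in
\eqref{global}, we obtain $\ell_\bk(\cE_\bk(r,\chi))\doteq L^*(\bk,s,\chi)$. This is
2), and the Main Theorem is proved. \qed

\end{document}
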